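\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\widehat{\C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Sphere}{\mathbb{S}^2}
\newcommand{\Dh}{\hat\Delta}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title[Classification of Newton Maps: a Short Proof]{A Short Proof of the
Classification of Postcritically Fixed Newton Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

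\begin{abstract}
Drach, Mikulich, R\"uckert and Schleicher classified the postcritically fixed
Newton maps by finite graphs. The core of their work is the theorem that, for the
Newton map of any polynomial, each component of the basin of a root is joined to
$\infty$ by a finite chain of such components.

We give a short proof of this theorem, based on one residue computation and on the
fact that a Newton map has more roots than poles. We then deduce the classification.
\end{abstract}

\maketitle

\section{Introduction}

Few families of rational maps have a combinatorial model comparable to the Hubbard
trees of polynomials. Newton maps do, thanks to a theorem of Drach, Mikulich,
R\"uckert and Schleicher \cite{DMRS}: the components of the basins of the roots hang
together in finite chains. This theorem leads to the classification of postcritically
fixed Newton maps in the same paper, and it underlies later work on postcritically
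finite Newton maps \cite{LMS}, on puzzles \cite{DLSS} and on rigidity \cite{DS}. Our
purpose is to give a short proof of it and to derive the classification. We begin
with the statements; Theorems~\ref{Thm_Chains}, \ref{Thm_Graph} and
\ref{Thm_Realization} are all due to \cite{DMRS}.

\begin{definition}[Newton map and basins]
The \emph{Newton map} of a polynomial $p$ is $f(z)=z-p(z)/p'(z)$. Its degree $d$ is
the number of distinct roots $\xi_1,\dots,\xi_d$ of $p$; we assume $d\ge 3$. The
\emph{basin} of $\xi_i$ is the set of points whose orbits converge to $\xi_i$, and
its component $U_i$ containing $\xi_i$ is the \emph{immediate basin}.
\end{definition}

The roots are attracting fixed points of $f$. The only other fixed point is $\infty$,
which is repelling. We use Przytycki's theorem that every $U_i$ is simply connected
\cite{Przytycki} (see also \cite{Shishikura,BFJK}). Apart from this, the proof of the
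first theorem needs only textbook material.

\begin{Theorem}[Finite chains to $\infty$]
\label{Thm_Chains}
Let $f$ be any Newton map and $W_0$ a component of the basin of a root. Then there
are finitely many components $W_1,\dots,W_k$ of basins of roots and a curve
$\gamma\colon[0,1]\to\ol{W_0}\cup\dots\cup\ol{W_k}$ from a point of $W_0$ to $\infty$
such that $\gamma(t)\in W_0\cup\dots\cup W_k$ for all but finitely many $t$. For the
exceptional $t<1$, the point $\gamma(t)$ is a pole or a prepole.
\end{Theorem}

A Newton map is \emph{postcritically fixed} if every critical orbit contains a fixed
point. For such a map the fixed internal rays of the immediate basins form a graph
$\Delta$, the \emph{channel diagram}. Let $\Delta_n$ be the component of
$f^{-n}(\Delta)$ that contains $\infty$. Abstract Newton graphs axiomatize these
graphs; they are defined in Section~\ref{Sec_Graph}.

\begin{Theorem}[The graph of a map]
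\label{Thm_Graph}
If $f$ is a postcritically fixed Newton map, then $(\Delta_N,f)$ is an abstract Newton
graph for exactly one $N$; it is called the \emph{Newton graph of $f$}. Two such maps
have equivalent Newton graphs if and only if they are affinely conjugate.
\end{Theorem}

\begin{Theorem}[The map of a graph]
\label{Thm_Realization}
Every abstract Newton graph is equivalent to the Newton graph of a postcritically
fixed Newton map, which is unique up to affine conjugacy. Abstract Newton graphs that
are realized in this way by the same map are equivalent.
\end{Theorem}

The difficulty lies in Theorem~\ref{Thm_Chains}. The proof in \cite{DMRS} first uses
quasiconformal surgery to make the critical orbits in the basins finite, and reduces
the problem to showing that some $\Delta_n$ contains all poles. A missing pole would
be trapped in a nest of unbounded domains. The boundaries of these domains are
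parametrized, the degrees of the boundary maps are found by adapting a Lefschetz
formula from \cite{RS}, and a sequence of boundary arcs is singled out and shown to
shrink. Wang, Yin and Zeng \cite[Sections 3 and 4]{WYZ} have a different, inductive
construction of an invariant graph. It uses the same surgery and the same formula, and
counts the poles between families of Jordan curves under repeated pullback.

We keep from \cite{DMRS} the reduction to poles and the nest of unbounded domains,
but we count only once, in the limit. Let $K$ be the intersection of the closures of
the domains. If $K\ne\{\infty\}$, a residue computation shows that a component of
$\Cc\sm K$ with $r$ roots reaches at least $r$ poles. There are $d$ roots and $d-1$
poles, so two components reach the same pole, and the resulting path cuts through the
nest. The computation takes place in a uniformizing disk and requires no information
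about boundaries. We therefore need no surgery, no Lefschetz formula and no analysis
of boundary arcs.

The residue computation is modeled on Fatou's proof that a rational map has a weakly
repelling fixed point, and on Buff's version for proper maps \cite{Buff}; Buff's
results were applied to Newton maps in \cite{BFJK}. Shared poles are found by counting
already in \cite[Corollary 2.7]{DMRS} and \cite{WYZ}. That puzzle pieces at $\infty$
shrink is also known: in \cite{DLSS} it is deduced from the connection of the poles to
$\infty$, whereas here it comes first. For Theorems~\ref{Thm_Graph} and
\ref{Thm_Realization} we follow the strategy of \cite{DMRS}, which rests on Thurston's
theorem and on an intersection argument of Pilgrim and Tan Lei \cite{PT}. No result of
\cite{DMRS} is assumed.

\smallskip
Section~\ref{Sec_Star} introduces an invariant star and two counting lemmas, from
which Theorem~\ref{Thm_Chains} follows in Section~\ref{Sec_Proof}.
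Theorem~\ref{Thm_Graph} is proved in Section~\ref{Sec_Graph} and
Theorem~\ref{Thm_Realization} in Section~\ref{Sec_Thurston}.

\subsection{Notation}
A \emph{pole} is a point of $f^{-1}(\infty)\cap\C$; counted with multiplicity, there
are $d-1$ of them. A \emph{prepole} is an iterated preimage of a pole. Closures,
boundaries and diameters are taken in $\Cc$.

Let $E\subset\Cc$ be compact and connected, with more than one point. The components
of $\Cc\sm E$ are its \emph{faces}; each is conformally a disk. Suppose that near
$\infty$ the set $E$ consists of finitely many arcs that meet only at their common
endpoint $\infty$. Then $\infty$ has arbitrarily small \emph{standard neighborhoods}:
open disks in which, up to homeomorphism, $E$ is a union of radii. The germs at
$\infty$ of the sectors between consecutive radii are the \emph{corners} of $E$. Every
corner lies in a face, and a face is unbounded if and only if it contains a corner.

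\section{An Invariant Star and the Return Degree of a Domain}
\label{Sec_Star}

In this section and the next, $f$ is an arbitrary Newton map. In place of the channel
diagram we use one disk and one ray for each root. Their construction is standard;
compare \cite[Proposition 6]{HSS}.

\begin{lemma}[Invariant disk and ray]
\label{Lem_Ray}
Each $U_i$ contains a closed Jordan disk $D_i$ around $\xi_i$ and a simple curve $R_i$
that meets $D_i$ only in its initial point and converges to $\infty$, such that
$f(D_i)\subset D_i$ and $R_i\subset f(R_i)\subset D_i\cup R_i$.
\end{lemma}

\begin{proof}
Let $\phi\colon(\disk,0)\to(U_i,\xi_i)$ be a conformal isomorphism. Then
$b=\phi^{-1}\circ f\circ\phi$ is a finite Blaschke product with an attracting fixed
point at $0$. It has degree at least two, and hence a fixed point
$\zeta\in\partial\disk$, where $b'(\zeta)>1$. In a linearizing coordinate at $\zeta$,
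take a short segment perpendicular to $\partial\disk$. This gives a curve
$c\colon[0,\infty)\to\disk$ converging to $\zeta$ such that $b(c(t+1))=c(t)$ and $|c|$
is strictly increasing. Put
\[
D_i=\phi\bigl(\{|z|\le|c(1)|\}\bigr),\qquad R_i=\phi\bigl(c([1,\infty))\bigr).
\]
The inclusions follow from the Schwarz lemma. The arcs $\phi(c([t,t+1]))$ have bounded
hyperbolic length in $U_i$ and tend to $\partial U_i$, so their diameters tend to $0$.
Every limit point of $R_i$ on $\partial U_i$ is therefore fixed by $f$, and so equals
$\infty$.
\end{proof}

The \emph{star} $S=\{\infty\}\cup\bigcup_i(D_i\cup R_i)$ satisfies $f(S)\subset S$. It
has $d$ corners and a single face. Let $S_n$ be the component of $f^{-n}(S)$ that
contains $\infty$, so that $S=S_0\subset S_1\subset\cdots$. We record three
properties.

\begin{enumerate}
\item[(S1)] The set $f^{-n}(S)$ is a finite graph with some complementary components
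filled in. So it has finitely many components, each arcwise connected. By path lifting,
every component of $f^{-1}(S_n)$ is mapped onto $S_n$; the one containing $\infty$ is
$S_{n+1}$.
\item[(S2)] Near $\infty$, the map $f$ is an orientation-preserving homeomorphism that
preserves the germ of each $R_i$. So all $S_n$ have the same $d$ corners, and $f$ maps
each corner to itself.
\item[(S3)] Every compact subset of $U_i$ is mapped into $D_i$ by some iterate. So
each point of $U_i$ is an interior point of $S_n$ for large $n$.
\end{enumerate}

Let $\Omega$ be a domain with $f(\partial\Omega)\cap\Omega=\emptyset$, for instance a
face of $S_n$. Each component of $f^{-1}(\Omega)$ is then contained in $\Omega$ or
disjoint from it. Hence $f\colon\Omega\cap f^{-1}(\Omega)\to\Omega$ is proper.

\begin{definition}[Return degree]
The degree $\kappa(\Omega)\in\{0,\dots,d\}$ of this proper map is the \emph{return
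degree} of $\Omega$. Thus every point of $\Omega$ has $\kappa(\Omega)$ preimages in
$\Omega$, counted with multiplicity.
\end{definition}

\begin{lemma}[Sum of return degrees]
\label{Lem_Sum}
For every $n$, the return degrees of the faces of $S_n$ add up to $d$.
\end{lemma}

\begin{proof}
The only face of $S_0$ contains its full preimage, so its return degree is $d$. Let
$V$ be a face of $S_n$. Each component of $f^{-1}(V)$ avoids $S_{n+1}$ and so lies in
a face of $S_{n+1}$. For a face $V'\subset V$ of $S_{n+1}$, counting the preimages of
a point of $V'$ shows that $\kappa(V')$ is the total degree of $f$ on the components
of $f^{-1}(V)$ that lie in $V'$. Therefore $\sum_{V'\subset V}\kappa(V')=\kappa(V)$,
and the claim follows by induction.
\end{proof}

The next lemma is the analytic ingredient of the proof. Note that $\partial\Omega$
need not be locally connected and may contain fixed points.

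\begin{lemma}[Roots and return degree]
\label{Lem_Roots}
Let $\Omega$ be conformally a disk, with $f(\partial\Omega)\cap\Omega=\emptyset$. If
$\Omega$ contains $r\ge1$ roots, then $\kappa(\Omega)\ge r+1$.
\end{lemma}

\begin{proof}
Conjugating by a Riemann map of $\Omega$, we obtain an open set $G\subset\disk$ and a
proper holomorphic map $F\colon G\to\disk$ of degree $\kappa=\kappa(\Omega)$ with $r$
attracting fixed points. Fix $t<1$ so close to $1$ that $F(w)-tw$ has distinct simple
zeros $w_1,\dots,w_r$ near these points, with $|F'(w_j)|<t$. Choose $\rho\in(t,1)$
that is not the modulus of a critical value of $F$. The set $G'=\{|F|<\rho\}$ is
relatively compact in $G$, has smooth boundary and contains all $w_j$. On
$\partial G'$ we have $|tw|<|F(w)|$, so by Rouch\'e's theorem $F(w)-tw$ has exactly
$\kappa$ zeros in $G'$. Hence $\kappa\ge r$.

Suppose $\kappa=r$. Then the $w_j$ are all the zeros, and the residue theorem gives
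\[
\sum_{j=1}^r\left(1-\frac{1}{1-F'(w_j)/t}\right)
=\frac1{2\pi i}\int_{\partial G'}\frac{F'(w)\,dw}{F(w)-tw}
=\frac1{2\pi}\int_{\partial G'}\frac{d\arg F(w)}{1-tw/F(w)} .
\]
Here $d\arg F$ is a positive measure on $\partial G'$ of mass $2\pi\kappa$. Since
$\operatorname{Re}\frac1{1-u}>\frac12$ for $|u|<1$, the left side has real part less
than $r/2$ and the right side has real part greater than $\kappa/2$. This is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{Thm_Chains}}
\label{Sec_Proof}

We first show that the unbounded faces of $S_n$ become small. They then use up the
total return degree $d$, and none is left for a face that contains a pole.

\begin{proposition}[Unbounded faces shrink]
\label{Prop_Shrink}
Fix a corner of $S$ and let $V_n$ be the face of $S_n$ containing it. Then
$\bigcap_n\ol{V_n}=\{\infty\}$.
\end{proposition}

\begin{proof}
The $V_n$ are nested, so $K=\bigcap_n\ol{V_n}$ is compact and connected and contains
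$\infty$. Suppose that $K\ne\{\infty\}$.

\smallskip
\textsc{Step 1:} \emph{$f(\partial K)\subset K$.}
By (S1), the set $f^{-1}(S_n)\sm S_{n+1}$ is compact. It avoids $\partial V_{n+1}$, so
its part in the disk $V_{n+1}$ lies in a closed Jordan disk $Q\subset V_{n+1}$. The
annulus $V_{n+1}\sm Q$ avoids $f^{-1}(S_n)$ and is therefore mapped into a single face
of $S_n$. It contains our corner, so this face is $V_n$ by (S2). Hence
$f(\partial V_{n+1})\subset\ol{V_n}$.

Now let $z\in\partial K$. For large $n$, a given disk around $z$ meets both
$\ol{V_{n+1}}$ and its complement, hence also $\partial V_{n+1}$. So $z=\lim z_n$ with
$z_n\in\partial V_{n+1}$, and $f(z)=\lim f(z_n)\in K$.

\smallskip
\textsc{Step 2:} \emph{two faces of $K$ reach the same pole.}
By (S3), each $U_i$ lies in a face of $K$. Let $\Omega$ be a face of $K$ that contains
$r\ge1$ roots. By Step 1 we may apply Lemma~\ref{Lem_Roots}, so
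$\kappa(\Omega)\ge r+1$. Choose one of the rays $R_i\subset\Omega$, and let $R_\Omega$
be a terminal piece of it without critical values. It has $d$ lifts under $f$: one
ends at $\infty$, and $\mu$ of them end at each pole of order $\mu$. Exactly
$\kappa(\Omega)$ lifts lie in $\Omega$. The poles at which these end thus have total
order at least $r$.

The numbers $r$ add up to $d$, while the total order of all poles is $d-1$. Hence
there are faces $\Omega\ne\Omega'$ of $K$ and lifts $e\subset\Omega$ of $R_\Omega$ and
$e'\subset\Omega'$ of $R_{\Omega'}$ that end at the same pole $q$.

\smallskip
\textsc{Step 3:} \emph{the contradiction.}
Join $R_\Omega$ to $e$ by a compact path $\sigma\subset\Omega$, and $R_{\Omega'}$ to
$e'$ by a compact path $\sigma'\subset\Omega'$. Fix $n\ge1$ so large that both paths
avoid $\ol{V_n}$. The arc $\eta=e\cup\{q\}\cup e'$ lies in
$f^{-1}(S)\subset f^{-n}(S)$, so it is contained either in $S_n$ or in a single face
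of $S_n$. That face cannot be $V_n$, because $\eta$ meets $\sigma$. Therefore
\[
C=R_\Omega\cup\sigma\cup\eta\cup\sigma'\cup R_{\Omega'}
\]
is a connected subset of $\C\sm V_n$.

The rays $R_\Omega$ and $R_{\Omega'}$ cut a small standard neighborhood of $\infty$
into two open sectors. The set $K$ meets each sector arbitrarily near $\infty$, since
otherwise the two rays would lie in the same face of $K$. As $K\subset\ol{V_n}$, the
face $V_n$ has a corner in each sector. An arc in $V_n$ that runs from one of these
corners to the other forms, together with $\infty$, a Jordan curve separating
$R_\Omega$ from $R_{\Omega'}$. This curve avoids the connected set $C$, which is
impossible.
\end{proof}

\begin{theorem}[Connected preimages]
\label{Thm_Poles}
For all large $n$ we have $f^{-1}(S_n)=S_{n+1}$. Consequently, every point whose orbit
meets $S$ lies in some $S_m$.
\end{theorem}

\begin{proof}
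Let $O$ be a standard neighborhood of $\infty$ for $S$ that contains no pole. By
Proposition~\ref{Prop_Shrink}, for large $n$ all unbounded faces of $S_n$ lie in $O$.
There are then $d$ of them, one in each component of $O\sm S$. Each has return degree
at least $1$ by (S2). By Lemma~\ref{Lem_Sum}, all bounded faces of $S_n$ have return
degree $0$.

Suppose $f^{-1}(S_n)$ has a component $E\ne S_{n+1}$. Then $E$ avoids $S_n$, so it
lies in a face $V$ of $S_n$. Since $f(E)=S_n$, the set $E$ contains a pole, so $V$ is
not contained in $O$ and must be bounded. But the open set $f(V)$ contains
$S_n\supset\partial V$ and hence meets $V$. Thus $\kappa(V)\ge1$, a contradiction.

It follows that $f^{-j}(S)\subset f^{-j}(S_n)=S_{n+j}$ for all $j$, which is the
second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Chains}]
Let $z\in W_0$. Its orbit enters some $D_i$, so $z\in S_m$ for some $m$ by
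Theorem~\ref{Thm_Poles}. Let $\gamma$ be an injective curve in $S_m$ from $z$ to
$\infty$. Apart from the finitely many points of $f^{-m}(\infty)$, it lies in
$f^{-m}(U_1\cup\dots\cup U_d)$, which is a union of finitely many components of basins.
By continuity, all of $\gamma$ lies in the union of their closures.
\end{proof}

\section{From Newton Maps to Newton Graphs}
\label{Sec_Graph}

\subsection{Abstract Newton Graphs}
Let $\Gamma$ be a finite connected graph in the oriented sphere $\Sphere$. A
\emph{graph map} $g\colon\Gamma\to\Gamma$ is a continuous map that sends each edge
homeomorphically onto an edge. A \emph{regular extension} of $g$ is an
orientation-preserving branched covering $\ol g$ of $\Sphere$ that extends $g$ and is
injective on each face; its critical points are then vertices of $\Gamma$.

\begin{definition}[Abstract Newton graph]
\label{Def_Graph}
The pair $(\Gamma,g)$ is an \emph{abstract Newton graph} if $g$ has a regular
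extension $\ol g$ of degree $d\ge3$ and distinct fixed vertices $v_0,\dots,v_d$ with
the following properties.
\begin{enumerate}
\item\label{C_Channel}
Each edge at $v_0$ is mapped to itself and ends at one of $v_1,\dots,v_d$. The number
of those ending at $v_i$ is $\deg_{v_i}\ol g-1\ge1$. We write $\Dh$ for the union of
these edges, and $\Dh_n$ for the component of $\ol g^{\,-n}(\Dh)$ containing $v_0$.
\item\label{C_Sides}
Any two edges of $\Dh$ with the same endpoints form a Jordan curve with a vertex of
$\Dh$ on each side.
\item\label{C_Level}
$\Gamma=\Dh_N$, where $N\ge1$ is minimal such that $\Dh_{N-1}$ contains all critical
points of $\ol g$.
\item\label{C_Connected}
$\ol{\Gamma\sm\Dh}$ is connected.
\end{enumerate}
Two abstract Newton graphs are \emph{equivalent} if there is a homeomorphism between
the graphs that respects the vertices, the vertex $v_0$, and the cyclic order of the
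edges at each vertex.
\end{definition}

The local degree of $\ol g$ at a vertex is the largest number of edges there with a
common image, and $\Dh_{N-j}=g^{\circ j}(\Gamma)$ for $j\le N$. So the critical points
and the level $N$ can be read off from $(\Gamma,g)$.

\begin{remark}
In \cite[Definitions 4.4 and 4.6]{DMRS}, the existence of $\ol g$ and the equality
$\Gamma=\Dh_N$ are encoded by conditions on individual vertices and edges. We have
adopted the description in terms of $\ol g$ that is given there after Definition~4.6,
with $N$ normalized as in the introduction of that paper. The normalization is only a
convention. If $\Gamma=\Dh_N$ for some other $N\ge1$, then
Section~\ref{Sec_Thurston} still produces a Newton map whose graph $\Delta_N$ is
equivalent to $\Gamma$.
\end{remark}

\subsection{The Graph of a Postcritically Fixed Map}
From now on Newton maps are postcritically fixed. We will repeatedly use the following
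elementary fact.
\begin{itemize}
\item[($*$)] A connected finite covering of an open disk, branched at most over one
point $a$, is a disk and contains a single preimage of $a$.
\end{itemize}
For a small disk $D$ around $\xi_i$, the components of $f^{-n}(D)$ containing $\xi_i$
exhaust $U_i$. By ($*$), $\xi_i$ is thus its own only preimage in $U_i$. So the
Blaschke product in Lemma~\ref{Lem_Ray} can be taken to be $z\mapsto z^{k_i}$ with
$k_i\ge2$. The images of the radii of $\disk$ are the \emph{internal rays} of $U_i$.
Exactly $k_i-1$ of them are fixed. The proof of Lemma~\ref{Lem_Ray} shows that these
end at $\infty$, and that $R_i$ is a terminal piece of one of them.

The closures of all fixed internal rays are the edges of the channel diagram $\Delta$.
The edges of $\Delta_n$ are lifts of these under $f^{\circ n}$, and its vertices are
those of its points whose orbits contain a fixed point. As in (S2), all $\Delta_n$
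have the same edges at $\infty$, and $f$ maps each of their corners to itself.

\begin{lemma}[Critical points lie on the graph]
\label{Lem_Critical}
For large $n$, the graph $\Delta_n$ contains all critical points of $f$.
\end{lemma}

\begin{proof}
Let $z$ be a critical point. By Theorem~\ref{Thm_Poles}, for large $n$ there is an arc
in $S_n$ from $z$ to $\infty$, and $f^{\circ n}(z)$ is fixed. The finite set
$f^{-n}(\infty)$ cuts the arc into pieces, each lying in a component $W$ of some
$f^{-n}(U_i)$. By ($*$), $W$ contains a single point $w$ of $f^{-n}(\xi_i)$. An
endpoint of the piece is either $z=w$, or a point of $f^{-n}(\infty)$ that is
approached along a lift of $R_i$. Such a lift continues within $W\cap f^{-n}(\Delta)$
to $w$. So the endpoints of each piece are joined in $f^{-n}(\Delta)$, and
$z\in\Delta_n$.
\end{proof}

Equivalence of graphs does not refer to the dynamics, so we need the following
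observation (compare \cite[Lemma 4.8]{DMRS}).

\begin{lemma}[The graph determines the graph map]
\label{Lem_Determined}
For $N\ge1$, the action of $f$ on the oriented edges of $\Delta_N$ is determined by
the graph $\Delta_N$, its vertex $\infty$ and the cyclic orders at its vertices.
\end{lemma}

\begin{proof}
The edges at $\infty$ give $\Delta$ and the numbers $k_i$; put $\xi_0=\infty$ and
$k_0=1$. For $1\le j\le N$, the map $f^{\circ j}\colon\Delta_N\to\Delta_{N-j}$ fixes
the edges at $\infty$, and it sends the successor of an edge at a vertex of $\Delta_N$
to the successor of its image in $\Delta_{N-j}$. Since $\Delta_N$ is connected, this
determines $f^{\circ j}$ on all oriented edges once the subgraph $\Delta_{N-j}$ is
known. In particular $f^{\circ N}$ is determined.

Let $v$ be a vertex of $\Delta_{N-1}$ with $f^{\circ N}(v)=\xi_i$. Then already
$f^{\circ(N-1)}(v)=\xi_i$. Exactly every $k_i$-th edge of $\Delta_1$ at $\xi_i$ belongs
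to $\Delta$, so exactly every $k_i$-th edge of $\Delta_N$ at $v$ belongs to
$\Delta_{N-1}$. Thus one edge of $\Delta_{N-1}$ at $v$ determines the others. Starting
at $\infty$, we recover the connected graph $\Delta_{N-1}$, and the case $j=1$ gives
$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Graph}]
By Lemma~\ref{Lem_Critical} there is a least $N\ge1$ such that $\Delta_{N-1}$ contains
all critical points. The faces of $\Delta_{N-1}$ are disks without critical values, so
the components of their preimages are disks on which $f$ is injective. Hence
$f^{-1}(\Delta_{N-1})$ is connected and equals $\Delta_N$, and $f$ is a regular
extension of $f|_{\Delta_N}$. Conditions \eqref{C_Channel} and \eqref{C_Level} hold by
construction, and \eqref{C_Level} rules out every other level.

Suppose \eqref{C_Sides} fails. Then two fixed internal rays of some $U_i$ bound a
Jordan domain $\Omega$ that contains the other $d-1$ roots. Lemma~\ref{Lem_Roots}
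gives $\kappa(\Omega)=d$, that is, $f^{-1}(\Omega)\subset\Omega$. But the complement of
$\Omega$ contains a sector of $U_i$ of angle at least $2\pi/(k_i-1)$. Its image covers
$U_i\sm\{\xi_i\}$ and so meets $\Omega$, a contradiction.

For \eqref{C_Connected} we argue as in \cite[Lemma 4.9]{DMRS}. Let $V$ be an unbounded
face of $\Delta_N$. The face $f(V)$ of $\Delta_{N-1}$ shares a corner with $V$ and
hence contains $V$. So $h=(f|_V)^{-1}$ maps $V$ into itself. In each corner of $V$ it
agrees with the contracting local inverse of $f$ at $\infty$. By Montel's theorem and
the identity theorem, $h^{\circ j}\to\infty$ locally uniformly on $V$. If $V$ had two
corners, we could join them by a compact path in $V$. For large $j$, its image under
$h^{\circ j}$ would join two different sectors of a standard neighborhood of $\infty$
within that neighborhood and without meeting $\Delta$, which is absurd. So $V$ has only
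one corner, and the walk along $\partial V$ joins the two edges of this corner within
$\C$. As this holds for every corner, $\Delta_N\sm\{\infty\}$ is connected. It stays
connected when we delete the open edges of $\Delta$, which now have a free end. What
remains is $\ol{\Delta_N\sm\Delta}$, since every root has an edge of $\Delta_N$ outside
$\Delta$. Thus $(\Delta_N,f)$ is an abstract Newton graph.

An affine conjugacy clearly induces an equivalence of Newton graphs. Conversely, let
$f_1$ and $f_2$ have equivalent Newton graphs $\Gamma_1$ and $\Gamma_2$. The
equivalence respects cyclic orders, so it extends to an orientation-preserving
homeomorphism $\phi_0$ of $\Cc$. By Lemma~\ref{Lem_Determined} we have
$f_2(\phi_0(c))=\phi_0(f_1(c))$ for every vertex and every oriented edge $c$ of
$\Gamma_1$. The same then holds for every face $c$, because a face is determined by an
oriented edge that has it on the left. On each vertex, edge and face $c$ put
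\[
\phi_1=(f_2|_{\phi_0(c)})^{-1}\circ\phi_0\circ f_1 .
\]
These maps fit together to a homeomorphism with $\phi_0\circ f_1=f_2\circ\phi_1$. Since
$\phi_0^{-1}\circ\phi_1$ preserves every vertex, oriented edge and face, the Alexander
trick shows that $\phi_0$ and $\phi_1$ are isotopic relative to the vertices. By the
uniqueness part of Thurston's theorem (Theorem~\ref{Thm_Thurston} below), $f_1$ and
$f_2$ are M\"obius conjugate. The conjugacy fixes the only repelling fixed point
$\infty$, so it is affine.
\end{proof}

\section{From Newton Graphs to Newton Maps}
\label{Sec_Thurston}

\subsection{Thurston's Theorem}
A \emph{marked covering} $(F,X)$ is an orientation-preserving branched covering $F$ of
$\Sphere$ together with a finite set $X\supset F(X)$ that contains its critical values.
Two marked coverings $(F,X)$ and $(G,Y)$ are \emph{Thurston equivalent} if
$\phi_0\circ F=G\circ\phi_1$ for orientation-preserving homeomorphisms $\phi_0,\phi_1$
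that send $X$ onto $Y$ and are isotopic relative to $X$.

A \emph{multicurve} $\Pi$ is a nonempty finite set of disjoint, pairwise non-isotopic
simple closed curves in $\Sphere\sm X$, each with at least two points of $X$ on either
side. For $\gamma,\delta\in\Pi$, draw one \emph{arrow} $\gamma\to\delta$ for each
component $\gamma'$ of $F^{-1}(\gamma)$ that is isotopic to $\delta$ in $\Sphere\sm X$,
and give it the weight $1/\deg(F|_{\gamma'})$. We call $\Pi$ an \emph{irreducible
obstruction} if this directed graph is strongly connected and its weighted adjacency
matrix has spectral radius at least $1$. In that case every curve of $\Pi$ has an
incoming and an outgoing arrow.

\begin{theorem}[Thurston \cite{DH}; for marked points see \cite{BCT,PT}]
\label{Thm_Thurston}
Let $(F,X)$ be a marked covering with at least three fixed critical points, so that
its orbifold is hyperbolic. It is Thurston equivalent to a marked rational map if and
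only if it has no irreducible obstruction. The rational map is then unique up to
M\"obius conjugacy.\qed
\end{theorem}

An \emph{arc} will join two distinct marked points and contain no others. Homotopies
fix the endpoints and otherwise avoid the marked points. We use three standard facts
\cite[Section 1.2 and Lemma 2.9]{FM}. Homotopic arcs are isotopic. A simple closed
curve that can be isotoped off each of finitely many arcs with disjoint interiors can
be isotoped off their union. Finally, consider two finite systems, each consisting of
pairwise non-isotopic arcs with disjoint interiors. If they are isotopic arc by arc,
then one is carried to the other by an isotopy of the sphere relative to the marked
points.

\subsection{Obstructions and Invariant Arcs}
The following proof contains the special case of \cite[Theorem 3.2]{PT} that is needed
here.

\begin{lemma}[No obstruction]
\label{Lem_NoObstruction}
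If $(\Gamma,g)$ is an abstract Newton graph with vertex set $X$, then $(\ol g,X)$ has
no irreducible obstruction.
\end{lemma}

\begin{proof}
Suppose $\Pi$ is one. Call an edge of $\Gamma$ \emph{free} if every curve of $\Pi$ can
be isotoped off it. Every curve of $\Pi$ has an incoming arrow, so an edge $e'$ is free
whenever $g(e')$ is.

Let $e$ be an edge of $\Dh$. We claim that every edge $e'\ne e$ with $g(e')=e$ is free.
Isotope each $\gamma\in\Pi$ so that $x_\gamma=\#(\gamma\cap e)$ is minimal. As $g$ maps
$e$ bijectively to itself, $\ol g^{\,-1}(\gamma)$ meets $e$ in exactly $x_\gamma$
points. Hence
\[
x_\gamma\ge\sum_{\gamma\to\delta}x_\delta ,
\]
where the sum runs over all arrows leaving $\gamma$. By strong connectivity all
$x_\gamma$ have the same value $x$. If $x=0$, then $e$ is free and so is $e'$. If $x>0$,
then only one arrow leaves each curve, so the arrows form a single cycle. Since the
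spectral radius is at least $1$, all weights equal $1$. The curve $\gamma'$ belonging to
an arrow therefore meets $\ol g^{\,-1}(e)$ in exactly $x$ points. At least $x$ of them
lie on $e$, so $\gamma'$ avoids $e'$. This proves the claim.

Every edge is eventually mapped into $\Dh$, so all edges of $H=\ol{\Gamma\sm\Dh}$ are
free. A curve of $\Pi$ can thus be isotoped off $H$. But $H$ is connected and contains
$X\sm\{v_0\}$: it contains $v_1,\dots,v_d$ because these are critical and $N\ge1$. So
one side of the curve has at most one marked point, a contradiction.
\end{proof}

Thurston's theorem gives invariance of edges only up to isotopy. The next lemma turns
such edges into rays.

\begin{lemma}[Invariant arcs are rays]
\label{Lem_Arcs}
Let $(f,Y)$ be a marked postcritically fixed Newton map such that $Y$ contains all
fixed points. If an arc $\alpha_0$ from a root $\xi_l$ to $\infty$ is homotopic to one
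of its lifts, then it is homotopic to a fixed internal ray of $U_l$.
\end{lemma}

\begin{proof}
Put $k=k_l$ and $U^*=U_l\sm\{\xi_l\}$. Points of $U^*$ have infinite orbits, so
$U^*\cap Y=\emptyset$. Lifting the given homotopy repeatedly, we obtain a homotopy
$\alpha_s\colon[0,1]\to\Cc$, $s\ge0$, with $f\circ\alpha_{s+1}=\alpha_s$. Choose
$\varepsilon>0$ such that $\alpha_s((0,\varepsilon])\subset U^*$ for $s\in[0,1]$, and
hence for all $s$.

The set $\alpha_0([\varepsilon,1])$ has a disk neighborhood that meets $Y$ only in
$\infty$. Since $\infty$ is not critical, ($*$) shows that the branches of $f^{-n}$
fixing $\infty$ are defined on this disk. They omit the roots and converge to $\infty$
near $\infty$, so by Montel's theorem they do so locally uniformly on the whole disk.
Thus $\alpha_n([\varepsilon,1])$ shrinks to $\infty$.

In the coordinate on $U_l$ in which $f$ is $z\mapsto z^k$, write
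$\alpha_s(\varepsilon)=\exp u(s)$ with $u$ continuous and $\operatorname{Re}u<0$. Then
$ku(s+1)=u(s)+2\pi ij$ for a constant integer $j$. With $\theta=2\pi j/(k-1)$ this gives
$u(n)-i\theta=k^{-n}(u(0)-i\theta)$. So the points $\alpha_n(\varepsilon)$ stay at
bounded hyperbolic distance in $U^*$ from the fixed internal ray $R$ of angle $\theta$.
As they tend to $\infty$, they can be joined to $R$ by paths in $U^*$ whose diameters
tend to $0$.

Let $O$ be a disk with $O\cap Y=\{\infty\}$. Any two paths in $U^*$ from $\xi_l$ to the
same point are homotopic. So for large $n$ the curve $\alpha_n$ is homotopic to a curve
that follows $R$ up to a point beyond which $R$ stays in $O$, and then runs to $\infty$
within $O$. Such a curve is homotopic to $R$.
\end{proof}

\subsection{Realizing the Graph}

\begin{proof}[Proof of Theorem~\ref{Thm_Realization}]
Let $(\Gamma,g)$ be an abstract Newton graph with vertex set $X$. The vertices
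$v_1,\dots,v_d$ are fixed critical points of $\ol g$. By Lemma~\ref{Lem_NoObstruction}
and Theorem~\ref{Thm_Thurston} there is a marked rational map $(f,Y)$ with a Thurston
equivalence $\phi_0\circ\ol g=f\circ\phi_1$. Normalize so that $\phi_0(v_0)=\infty$, and
put $\xi_i=\phi_0(v_i)$. Then $f$ has $d+1$ distinct fixed points, so all are simple,
and the $\xi_i$ are superattracting. Hence $1/(z-f(z))$ vanishes at $\infty$, and its
only poles are the $\xi_i$, all simple with residue $1$. It therefore equals $p'/p$ for
$p=\prod(z-\xi_i)$. So $f$ is the Newton map of $p$, and it is postcritically fixed
because $\ol g$ is.

For each edge $e$ of $\Dh$, the arc $\phi_0(e)$ is isotopic to its lift $\phi_1(e)$. By
Lemma~\ref{Lem_Arcs} it is isotopic to an edge of the channel diagram $\Delta$ of $f$.
Distinct edges of $\Dh$ are non-isotopic by \eqref{C_Sides}, and $\Dh$ and $\Delta$ have
the same number of edges by \eqref{C_Channel}. After an isotopy relative to $X$ we may
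thus assume that $\phi_0(\Dh)=\Delta$.

Lifting isotopies, we obtain homeomorphisms $\phi_n$, all isotopic relative to $X$, with
$\phi_n\circ\ol g=f\circ\phi_{n+1}$. Then
$\phi_0\circ\ol g^{\,\circ n}=f^{\circ n}\circ\phi_n$, and so $\phi_n(\Dh_n)=\Delta_n$
for all $n$. Each $\phi_n$ maps the critical points of $\ol g$ onto those of $f$. Hence
the level $N$ of $\Gamma$ is also the level of the Newton graph of $f$, and $\phi_N$ is
an equivalence between $(\Gamma,g)$ and $(\Delta_N,f)$.

Two maps that realize $(\Gamma,g)$ have equivalent Newton graphs, so they are affinely
conjugate by Theorem~\ref{Thm_Graph}. Two abstract Newton graphs realized by $f$ are
both equivalent to the Newton graph of $f$, and hence to each other.
\end{proof}

\end{document}
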